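\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{coragain}{Corollary~\ref{cor:threshold}}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title{DP-Coloring from Random Covers, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In DP-coloring, each edge of a graph carries a matching that specifies which pairs of colors conflict. Bernshteyn, Dominik, Kaul, and Mudrock studied the case where these matchings are random. Using the Second Moment Method, they showed that an $n$-vertex graph of maximum density $\rho \geq n^{1-s}$, where $s<1/3$, is DP-colorable with high probability from a random $k$-fold cover once $k \geq (1+\epsilon)(1+\frac{s}{1-2s})\rho/\ln\rho$. We give a short proof of this theorem that uses neither a variance computation nor a concentration inequality. We orient the graph and replace the matchings, one at a time, by random deletions of colors at the tails of the edges. The same proof removes the factor $1+\frac{s}{1-2s}$ and works for polylogarithmic $\rho$, which confirms a conjecture of those authors.
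\end{abstract}

\section{Introduction}

\subsection{Basic terminology and notation}

\noindent Graphs are finite and simple and have at least one vertex. We write $[k]=\{1,\ldots,k\}$. The \emph{maximum density} $\rho(G)$ is the largest value of $|E(G')|/|V(G')|$ over the subgraphs $G'$ of $G$. An \emph{orientation} of $G$ turns each edge into an ordered pair $(u,v)$, called an \emph{arc} with \emph{tail} $u$. The \emph{outdegree} $d^+(u)$ is the number of arcs with tail $u$. The \emph{degeneracy} of $G$ is the least possible maximum outdegree of an acyclic orientation of $G$; it lies between $\rho(G)$ and $2\rho(G)$.

\subsection{DP-coloring and random DP-covers}

\noindent Dvo\v{r}\'ak and Postle~\cite{DP} introduced DP-coloring, or correspondence coloring, as an extension of list coloring. We need only the following case of their definition. A \emph{full $k$-fold cover} $\mathcal{H}$ of $G$ gives each vertex $v$ the list $L(v)=\{v\}\times[k]$ and each edge $uv$ a perfect matching between $L(u)$ and $L(v)$. A map $\phi\colon V(G)\to[k]$ is a \emph{proper $\mathcal{H}$-coloring} if there is no edge $uv$ for which $(u,\phi(u))$ is matched to $(v,\phi(v))$. If such a map exists, then $G$ is \emph{$\mathcal{H}$-colorable}.

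Choosing the matchings independently and uniformly at random produces the \emph{random $k$-fold cover} $\mathcal{H}(G,k)$. We write
\[
P(G,k) \,=\, \P(\text{$G$ is $\mathcal{H}(G,k)$-colorable}).
\]
In the language of \cite{BDKM}, $G$ is \emph{$k$-DP-colorable with probability $P(G,k)$}.

Bernshteyn~\cite{B} used random covers to bound the DP-chromatic number from below. Dvo\v{r}\'ak and Yepremyan~\cite{DY} proved that $P(K_n,k)\to1$ for a suitable $k=\Theta(n/\ln n)$. The systematic study of $P(G,k)$ for general graphs is due to Bernshteyn, Dominik, Kaul, and Mudrock~\cite{BDKM}.

\subsection{Outline of the main results}

\subsubsection{DP-colorability and density}

\noindent A first moment calculation shows that $P(G,k)$ is close to $0$ when $\rho(G)$ is large and $k\leq\rho(G)/\ln\rho(G)$; see \cite[Proposition~1.1]{BDKM} or \S\ref{sec:threshold} below. The main theorem of \cite{BDKM} goes in the opposite direction.

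\begin{thm}[{\cite[Theorem~1.2]{BDKM}}]\label{thm:BDKM}
Fix $\epsilon>0$ and $s\in[0,1/3)$, and let $n$ be sufficiently large in terms of $\epsilon$ and $s$. If an $n$-vertex graph $G$ and an integer $k$ satisfy
\[
\rho(G)\,\geq\, n^{1-s} \qquad\text{and}\qquad k \,\geq\, (1+\epsilon)\left(1+\frac{s}{1-2s}\right)\frac{\rho(G)}{\ln\rho(G)},
\]
then $P(G,k)\geq1-\epsilon$.
\end{thm}

The proof in \cite{BDKM}, which is the only earlier one we know of, bounds the variance of the number of proper colorings. It distinguishes three ways in which two colorings can overlap on an edge, and then estimates the resulting sum separately over three ranges of the total overlap. We avoid counting colorings, and the shorter argument gives a stronger statement.

\begin{thm}\label{thm:main}
Fix $\epsilon>0$ and $C>1+1/\epsilon$, and let $n$ be sufficiently large in terms of $\epsilon$ and $C$. If an $n$-vertex graph $G$, a real number $r$, and an integer $k$ satisfy
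\[
r\,\geq\,\max\{\rho(G),\,\ln^C n\} \qquad\text{and}\qquad k\,\geq\,(1+\epsilon)\frac{r}{\ln r},
\]
then $P(G,k)\geq1-1/n$.
\end{thm}

Theorem~\ref{thm:BDKM} follows by taking $r=\rho(G)$ and $C=2+1/\epsilon$. Indeed, $s/(1-2s)\geq0$, and for large $n$ we have $n^{1-s}\geq\ln^C n$ and $1/n\leq\epsilon$.

The case $r=\rho(G)$ also proves \cite[Conjecture~1.4]{BDKM}, which asserts that $(1+\epsilon)\rho(G)/\ln\rho(G)$ colors suffice whenever $\rho(G)$ is at least a suitable power of $\ln n$. Some polylogarithmic lower bound on the density is necessary \cite[Proposition~1.5]{BDKM}. Taking instead $r$ to be the degeneracy of $G$ and $C=2/\epsilon$, with $\epsilon<1/2$, we recover \cite[Theorem~1.3]{BDKM}. That result was originally proved by a separate argument, based on greedy coloring and negative correlation. Table~\ref{tab:compare} compares these statements.

\begin{table}[h]
\centering
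\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Lower bound on $\rho=\rho(G)$ & Sufficient cover size & Source\\
\hline
$n^{1-s}$, where $0\leq s<1/3$ & $(1+\epsilon)\bigl(1+\frac{s}{1-2s}\bigr)\rho/\ln\rho$ & \cite[Theorem~1.2]{BDKM}\\
$\ln^{2/\epsilon}n$, where $\epsilon<1/2$ & $(1+\epsilon)\,2\rho/\ln\rho$ & \cite[Theorem~1.3]{BDKM}\\
$\ln^{C}n$, where $C>1+1/\epsilon$ & $(1+\epsilon)\,\rho/\ln\rho$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Conditions that guarantee $P(G,k)\geq1-\epsilon$ for large $n$.}
\label{tab:compare}
\end{table}

We prove Theorem~\ref{thm:main} in \S\ref{sec:main}. After orienting $G$ with outdegrees at most $\lceil r\rceil$, we replace the matching on each arc by the deletion of a random set of colors at its tail. No replacement makes a coloring more likely to exist. When all the matchings are gone, the vertices no longer interact, and we only have to check that each of them has a color left. The sole outside result we use is Hall's theorem.

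The method has several precedents. Comparing two random structures by changing one edge at a time is the technique of McDiarmid~\cite{M1,M2}; see \cite{AHPT} for a recent application. Trading randomness on edges for randomness on vertices is familiar from comparisons of bond and site percolation, such as \cite{CS}. The interpolation method for random constraint satisfaction problems also replaces constraints by one-variable constraints (see \cite{FL} and \cite[\S2.2]{Vor}), although there the comparison serves to rule out solutions. What we add is the particular comparison in Lemma~\ref{lem:compare} and its use with an orientation that may contain directed cycles.

\subsubsection{Threshold functions}

\noindent Following \cite{BDKM}, call $t\colon\N\to\mathbb{R}$ a \emph{sharp DP-threshold function} for a sequence of graphs $(G_\lambda)_{\lambda\in\N}$ if the following holds for every $\epsilon>0$ and all positive integers $k_\lambda$. If $k_\lambda\leq(1-\epsilon)t(\lambda)$ for all large $\lambda$, then $P(G_\lambda,k_\lambda)\to0$, and if $k_\lambda\geq(1+\epsilon)t(\lambda)$ for all large $\lambda$, then $P(G_\lambda,k_\lambda)\to1$.

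\begin{cor}\label{cor:threshold}
Let $G_\lambda$ have $n_\lambda$ vertices and maximum density $\rho_\lambda$. If $n_\lambda\to\infty$ and $\ln\rho_\lambda/\ln\ln n_\lambda\to\infty$, then $\rho_\lambda/\ln\rho_\lambda$ is a sharp DP-threshold function for $(G_\lambda)_{\lambda\in\N}$.
\end{cor}

Under these hypotheses, \cite[Theorem~5.1]{BDKM} gives the order of magnitude of the threshold. It gives sharpness when $\rho_\lambda=n_\lambda^{1-o(1)}$. We derive Corollary~\ref{cor:threshold} in \S\ref{sec:threshold}.

\section{DP-colorability with probability close to $1$}\label{sec:main}

\subsection{Replacing matchings by deletions}\label{subsec:replace}

\noindent Fix any orientation of $G$. The matching of $\mathcal{H}(G,k)$ on an arc $e=(u,v)$ joins each $(u,i)$ to $(v,\sigma_e(i))$, where the $\sigma_e$ are independent uniformly random permutations of $[k]$.

We will use only the first $\ell$ colors, for some integer $1\leq\ell<k$. Set
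\[
p\,=\,\frac{1}{k-\ell+1}.
\]
For each arc $e$, form a set $D_e\subseteq[\ell]$ by including each color with probability $p$. These choices are independent of one another and of the permutations. A color $i\in[\ell]$ \emph{survives} at a vertex $u$ if $i\notin D_e$ for every arc $e$ with tail $u$.

\begin{lem}\label{lem:compare}
$1-P(G,k)\,\leq\,\P(\text{some vertex has no surviving color})$.
\end{lem}

\begin{proof}
With each arc $e=(u,v)$ we associate two conditions on a map $\phi\colon V(G)\to[\ell]$:
\[
\text{the \emph{matching condition} }\ \sigma_e(\phi(u))\neq\phi(v), \qquad \text{the \emph{deletion condition} }\ \phi(u)\notin D_e.
\]
List the arcs as $e_1,\ldots,e_m$. For $0\leq j\leq m$, let $F_j$ be the event that no map $\phi\colon V(G)\to[\ell]$ satisfies the deletion conditions of $e_1,\ldots,e_j$ together with the matching conditions of $e_{j+1},\ldots,e_m$. If $G$ is not $\mathcal{H}(G,k)$-colorable, then $F_0$ occurs. Also, $F_m$ is the event that some vertex has no surviving color. So it suffices to prove $\P(F_{j-1})\leq\P(F_j)$ for each $j\in[m]$.

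Let $e=e_j=(u,v)$, and condition on $\sigma_{e'}$ and $D_{e'}$ for all arcs $e'\neq e$. On those arcs, $F_{j-1}$ and $F_j$ refer to the same conditions. Let $\Phi$ be the set of maps satisfying all of these $m-1$ conditions, and put
\[
A\,=\,\{\phi(u)\,:\,\phi\in\Phi\}, \qquad a\,=\,|A|\,\leq\,\ell.
\]
The sets $\Phi$ and $A$ are now fixed, while $\sigma_e$ and $D_e$ keep their original distributions. If $\Phi$ is empty, then both events occur, so assume it is not.

The event $F_j$ occurs exactly when $A\subseteq D_e$, which has probability $p^a$. To handle $F_{j-1}$, fix for each $i\in A$ one map $\phi_i\in\Phi$ with $\phi_i(u)=i$. If $F_{j-1}$ occurs, then every $\phi_i$ violates the matching condition of $e$, that is, $\sigma_e(i)=\phi_i(v)$ for all $i\in A$. This prescribes the values of $\sigma_e$ at $a$ distinct points, so it has probability at most
\[
\frac{1}{k(k-1)\cdots(k-a+1)}\,\leq\,\frac{1}{(k-\ell+1)^a}\,=\,p^a.
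\]
Averaging over the conditioning gives $\P(F_{j-1})\leq\P(F_j)$.
\end{proof}

\subsection{DP-colorability based on density}

\noindent The orientation we need is provided by a classical result of Hakimi~\cite{H}. We include its standard proof, as in \cite{AT}.

\begin{lem}\label{lem:orient}
If $d\geq\rho(G)$ is a positive integer, then $G$ has an orientation with all outdegrees at most $d$.
\end{lem}

\begin{proof}
Give each vertex $d$ slots. A nonempty set $S$ of edges whose endpoints form the set $U$ satisfies $|S|\leq d|U|$. By Hall's theorem, we can therefore assign distinct slots to the edges so that each edge receives a slot at one of its endpoints. Make that endpoint its tail.
\end{proof}

We now restate and prove the main result.

\begin{mainagain}
Fix $\epsilon>0$ and $C>1+1/\epsilon$, and let $n$ be sufficiently large in terms of $\epsilon$ and $C$. If an $n$-vertex graph $G$, a real number $r$, and an integer $k$ satisfy $r\geq\max\{\rho(G),\ln^C n\}$ and $k\geq(1+\epsilon)r/\ln r$, then $P(G,k)\geq1-1/n$.
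\end{mainagain}

\begin{proof}
Let $d=\lceil r\rceil$ and $\ell=\lceil r/\ln^2 r\rceil$. Since $n$ is large, so is $r$, and hence $\ell<k$. Orient $G$ as in Lemma~\ref{lem:orient}, and define $p$ and the sets $D_e$ as in \S\ref{subsec:replace}. At a vertex $u$, the $\ell$ colors survive independently, each with probability
\[
(1-p)^{d^+(u)}\,\geq\,\left(1+\frac{1}{k-\ell}\right)^{-d}\,\geq\, e^{-d/(k-\ell)}.
\]
Lemma~\ref{lem:compare} and the union bound therefore give
\begin{equation}\label{eq:explicit}
1-P(G,k)\,\leq\, n\exp\left(-\ell\, e^{-d/(k-\ell)}\right).
\end{equation}
Let $o(1)$ denote quantities that depend only on $r$ and $\epsilon$ and tend to $0$ as $r\to\infty$. We have $\ell=r^{1-o(1)}$ and $k-\ell\geq(1+\epsilon-o(1))\,d/\ln r$. Thus, for large $n$,
\[
\ell\, e^{-d/(k-\ell)}\,\geq\, r^{\epsilon/(1+\epsilon)-o(1)}\,\geq\,2\ln n,
\]
where the last step uses $r\geq\ln^C n$ and $C\epsilon/(1+\epsilon)>1$. So the right-hand side of \eqref{eq:explicit} is at most $1/n$.
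\end{proof}

The proof also explains the factor $2$ in the second row of Table~\ref{tab:compare}. Greedy coloring charges each edge to the endpoint that is colored later, so it can only use acyclic orientations. Lemma~\ref{lem:compare} allows every orientation. For $K_n$, this lowers the maximum outdegree from $n-1$ to $\lceil(n-1)/2\rceil$. Unlike the greedy argument, however, ours does not supply an efficient algorithm for finding the coloring.

\section{DP-thresholds}\label{sec:threshold}

\noindent It remains to combine Theorem~\ref{thm:main} with the first moment calculation of \cite{B,BDKM}, which we repeat below.

\begin{coragain}
Let $G_\lambda$ have $n_\lambda$ vertices and maximum density $\rho_\lambda$. If $n_\lambda\to\infty$ and $\ln\rho_\lambda/\ln\ln n_\lambda\to\infty$, then $\rho_\lambda/\ln\rho_\lambda$ is a sharp DP-threshold function for $(G_\lambda)_{\lambda\in\N}$.
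\end{coragain}

\begin{proof}
We drop the subscript $\lambda$. For every fixed $C$, the hypotheses give $\rho\geq\ln^C n$ once $\lambda$ is large. Hence, if $k\geq(1+\epsilon)\rho/\ln\rho$, then $P(G,k)\to1$ by Theorem~\ref{thm:main}.

Now suppose that $k\leq\rho/\ln\rho$. Choose a subgraph $G'$ of $G$ with $h\geq1$ vertices and $\rho h$ edges. A fixed map $V(G')\to[k]$ avoids a conflict on every edge of $G'$ with probability $(1-1/k)^{\rho h}$. Since $\rho\to\infty$, for large $\lambda$ we obtain
\[
P(G,k)\,\leq\, k^h\left(1-\frac1k\right)^{\rho h}\,\leq\,\left(k e^{-\rho/k}\right)^h\,\leq\,\left(\frac{1}{\ln\rho}\right)^h\,\leq\,\frac{1}{\ln\rho},
\]
which tends to $0$.
\end{proof}

\end{document}
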